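\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\XS}{\widehat X}
\newcommand{\K}{\widehat K_p}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title{Self-adjointness at characteristic points of surfaces in 3D contact sub-Riemannian manifolds: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each leaf of the characteristic foliation of a surface in a 3-dimensional contact sub-Riemannian manifold carries an intrinsic Laplacian. A theorem of Adami, Boscain, Prandi and Tessarolo describes its essential self-adjointness at a non-degenerate characteristic point in terms of a curvature invariant. We give a short proof from first principles. If $t$ is the time of the characteristic flow, the measure on the leaf is exactly $e^t$ times arc length, and the theorem reduces to the integrability of two exponentials. The method also covers degenerate characteristic points.
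\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,D,g)$ be a 3-dimensional contact sub-Riemannian manifold and let $S\subset M$ be a smooth embedded surface. A point $p\in S$ is \emph{characteristic} if $T_pS=D_p$. Elsewhere $D\cap TS$ is a line field, whose integral curves $\ell$ are the leaves of the \emph{characteristic foliation}.

Locally, fix an orthonormal frame $X_1,X_2$ of $D$ and the one-form $\omega$ with $\ker\omega=D$ and $d\omega(X_1,X_2)=-1$. Away from the characteristic points, let $\XS,N$ be an orthonormal frame of $D$ along $S$ with $\XS$ tangent to $S$. The Popp volume $\omega\wedge d\omega$ induces the area form $\mu=\iota_N(\omega\wedge d\omega)|_S$. If $s$ is the arc length on a leaf $\ell$, so that $\XS=\partial_s$, the Laplacian of the leaf is
\[
\Delta_\ell=\dive_\mu\nabla_\ell=\partial_s^2+b\,\partial_s=\frac1w\,\partial_s(w\,\partial_s),
\qquad\text{where}\quad b=\dive_\mu\XS=\partial_s\log w .
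\]
The last equality defines $w>0$ up to a constant factor. We regard $-\Delta_\ell$ as a symmetric operator in $L^2(\ell,\mu_\ell)$, where $d\mu_\ell=w\,ds$, with domain $\mathcal C_0^\infty(\ell)$. The signs chosen for $\omega$, $N$ and $\XS$ do not affect it.

This operator is due to Barilari, Boscain, Cannarsa and Habermann \cite{BBCH}, who studied the associated diffusion; its divergence form was found in \cite{BH}. Adami, Boscain, Prandi and Tessarolo \cite{ABPT} considered the Schr\"odinger equation $i\partial_t\psi=-\Delta_\ell\psi$ and asked when it needs a boundary condition at a characteristic point. Their answer uses the following notion.

\begin{definition}\label{def:sa}
The operator $-\Delta_\ell$ is \emph{essentially self-adjoint at} an endpoint of $\ell$ if some solution of $\Delta_\ell f=0$ fails to be square integrable for $\mu_\ell$ near that endpoint.
\end{definition}

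This is Weyl's limit point condition \cite{Weyl}. In \cite{ABPT} it is written, equivalently, for the function $\sqrt w f$ and the measure $ds$. If both ends of a leaf converge to the same point, they are considered separately.

We begin with a model in which the mechanism of our proof is visible.

\subsection{Example: the axes of a hyperbolic paraboloid}\label{sec:example}

In the Heisenberg group one has $X_1=\partial_x-\frac y2\partial_z$ and $X_2=\partial_y+\frac x2\partial_z$. On a graph $z=F(x,y)$, the leaves are the non-constant orbits of
\begin{equation}\label{eq:heis}
X=\Big(\frac x2-F_y\Big)\partial_x+\Big(\frac y2+F_x\Big)\partial_y,
\end{equation}
and $s$ is the Euclidean arc length in the $(x,y)$ plane. As in \cite{ABPT}, take $F=axy$ with $a\ge0$ and $a\ne1/2$. Then $X=\lambda_-x\partial_x+\lambda_+y\partial_y$, with $\lambda_\pm=\frac12\pm a$.

On a half-axis $X=\lambda s\partial_s$, where $\lambda\in\{\lambda_-,\lambda_+\}$, and one finds $w=s^{1/\lambda}$. The equation $\Delta_\ell f=0$ is solved by $1$ and $s^{1-1/\lambda}$, whose squared norms near the origin are
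\[
\int_0^1s^{1/\lambda}\,ds\qquad\text{and}\qquad\int_0^1s^{2-1/\lambda}\,ds .
\]
The first is infinite for $-1\le\lambda<0$, and the second for $0<\lambda\le1/3$.

Along the flow of $X$ we have $s=e^{\lambda t}$, so that $w=e^t$. The formula $w=s^{1/\lambda}$ is special to this model. The formula $w=e^t$ holds near every characteristic point of every surface.

\subsection{The general case}

Let $p$ be a characteristic point, and write $S=\{u=0\}$ near $p$, with $du\neq0$. Let $X_0$ be the Reeb field, defined by $\omega(X_0)=1$ and $\iota_{X_0}d\omega=0$. Since $X_1u(p)=X_2u(p)=0$, we have $X_0u(p)\ne0$. The normalized characteristic vector field near $p$ and the curvature invariant of \cite{BBC} are
\begin{equation}\label{eq:X}
X=\frac{(X_2u)X_1-(X_1u)X_2}{X_0u},
\qquad
\K=-1+\frac{\det\big(X_iX_ju(p)\big)_{i,j=1,2}}{\big([X_1,X_2]u(p)\big)^2}.
\end{equation}
Since $Xu=0$, we view $X$ as a vector field on $S$. It is tangent to the leaves and vanishes exactly at the characteristic points.

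Let $A=DX(p)$. The point $p$ is a \emph{focus} if the eigenvalues of $A$ are not real, a \emph{proper node} if they are real, distinct and of the same sign, and a \emph{saddle} if they have opposite signs. When they are real and distinct we call them $\lambda_-<\lambda_+$, and we write $E_-,E_+$ for the eigenspaces.

We prove the main theorem of \cite{ABPT}.\footnote{This is Theorem~3 there. All our references to statements of \cite{ABPT} concern the arXiv version of February 2025.}

\begin{theorem}\label{thm:main}
Let $p$ be a characteristic point with $\K\ne-1$, and let $\ell$ be a leaf with endpoint $p$. Then the following table holds.
\begin{center}
\upshape
\begin{tabular}{lll}
\hline
$\K$ & type of $p$ & is $-\Delta_\ell$ essentially self-adjoint at $p$?\\
\hline
$(-3/4,+\infty)$ & focus & no\\
$-3/4$ & node with a double eigenvalue & no\\
$(-7/9,-3/4)$ & proper node & no\\
$(-1,-7/9]$ & proper node & if and only if $\ell$ is not tangent to $E_+$\\
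$[-3,-1)$ & saddle & if and only if $\ell$ is not tangent to $E_+$\\
$(-\infty,-3)$ & saddle & no\\
\hline
\end{tabular}
\end{center}
Whenever the answer is negative, $-\Delta_\ell$ is not essentially self-adjoint on $\mathcal C^\infty_0(\ell)$.
\end{theorem}

\begin{remark}
In \cite{ABPT} a point with $\K=-3/4$ is called a star node. This name has to be read as allowing a Jordan block, which does occur: take $F=x^2/2$ in \eqref{eq:heis}. Our proof applies whether or not $A$ is diagonalizable.
\end{remark}

\subsection{Further remarks}

\paragraph{Comparison with the earlier proof}
The only previous proof that we know of is the one in \cite{ABPT}. It conjugates $-\Delta_\ell$ to a Schr\"odinger operator with potential $\frac12\partial_sb+\frac14b^2$. The potential is computed by differentiating an expansion $b=\frac1{\lambda s}+O(1)$ taken from \cite{BBCH}. The conclusion is then drawn from the theory of inverse square potentials and the KLMN theorem \cite[Theorems~X.10 and~X.17]{RS}.

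We use none of these steps. We need no linearization or invariant manifold theorem either. The only estimate required is the order of magnitude of $|X|_g$ along an orbit, and in the first two rows of the table a rough upper bound is enough.

Avoiding the expansion of $b$ has a second advantage, because that expansion, as stated in \cite[Proposition~13]{ABPT}, can fail. In Section~\ref{sec:example} take $0<a<1/10$ and the leaf $y=x^k$, $x>0$, where $k=\lambda_+/\lambda_-\in(1,3/2)$. Then $ds/dx=(1+k^2x^{2k-2})^{1/2}$, and Lemma~\ref{lem:weight} below gives $1/b=\lambda_-x\,ds/dx$. Hence, as $s\to0$,
\[
b-\frac1{\lambda_-s}\sim-\frac{k^2(k-1)}{\lambda_-(2k-1)}\,s^{2k-3},
\]
which is unbounded.

\paragraph{Origin of the ingredients}
Lemma~\ref{lem:X} is known from \cite{BBC} (see also \cite[Section~4.6]{Geiges}), and the identity $b=1/|X|_g$ from \cite{BBCH,BH}. We prove both again. Lemma~\ref{lem:speed} uses two classical devices for planar equilibria, an adapted norm and an angular variable (see \cite[Chapter~9]{HS} and \cite[Chapter~15]{CL}). The Wronskian computation that closes the proof is a standard part of Weyl's theory. What we add is to check Weyl's condition directly in the time of the flow, where the weight and the solutions are explicit.

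\subsection{Structure of the paper}

Section~\ref{sec:geometry} describes the field $X$ and its speed along a leaf ending at $p$. In Section~\ref{sec:laplacian} we solve $\Delta_\ell f=0$ and deduce Theorem~\ref{thm:main}. Appendix~\ref{sec:degenerate}, which is not needed for the theorem, treats the value $\K=-1$ excluded in \cite{ABPT}.

\section{The geometric structure}\label{sec:geometry}

\subsection{The characteristic vector field}

Let $\alpha=\omega|_S$ be the pull-back of $\omega$ to $S$.

\begin{lemma}\label{lem:X}
Near $p$ one has $\iota_Xd\alpha=\alpha$. The eigenvalues of $A$ are
\begin{equation}\label{eq:eigen}
\lambda_\pm=\frac12\pm\sqrt{-\frac34-\K}.
\end{equation}
\end{lemma}

\begin{proof}
Evaluating both sides on $X_0,X_1,X_2$ shows that $\iota_Xd\omega=\omega-du/X_0u$. Restricting to $S$ gives the first claim.

We have $\omega([X_1,X_2])=-d\omega(X_1,X_2)=1$, and $du$ vanishes on $D_p$, so $[X_1,X_2]u(p)=X_0u(p)$. Since $X_1u$ and $X_2u$ vanish at $p$, in the basis $X_1(p),X_2(p)$ of $T_pS$ we get
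\[
A=\frac1{[X_1,X_2]u}
\begin{pmatrix}X_1X_2u&X_2X_2u\\-X_1X_1u&-X_2X_1u\end{pmatrix}\bigg|_p .
\]
Thus $\tr A=1$ and $\det A=1+\K$, which gives \eqref{eq:eigen}.
\end{proof}

\subsection{Leaves near a characteristic point}

Let $\ell$ be a leaf with endpoint $p$. Near that end, $\ell$ is an orbit of $X$, and it takes infinite time to reach the zero $p$. We can therefore parametrize this part of $\ell$ by a curve $\gamma:J\to S$ such that
\[
\dot\gamma=X(\gamma),\qquad J=(-\infty,0]\ \text{ or }\ J=[0,+\infty),\qquad\gamma(t)\to p\ \text{ as }|t|\to\infty .
\]
Let $r(t)=|\dot\gamma(t)|_g$ be its speed. From now on, limits and estimates refer to $|t|\to\infty$ in $J$. We write $f_1\asymp f_2$ if $f_1/f_2$ eventually lies between two positive constants.

\begin{lemma}\label{lem:speed}
Assume that $\K\ne-1$.
\begin{itemize}
\item[(i)] If $\K\ge-3/4$, then $J=(-\infty,0]$ and $r=O(e^{2t/5})$.
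\item[(ii)] If $\K<-3/4$, then $\ell$ is tangent at $p$ to $E_-$ or to $E_+$. For the corresponding eigenvalue $\lambda$, one has $\lambda t\to-\infty$ and $r\asymp e^{\lambda t}$.
\end{itemize}
\end{lemma}

\begin{proof}
In any chart of $S$ centred at $p$, the orbit is a curve $x(t)\ne0$ that tends to $0$ and satisfies
\begin{equation}\label{eq:ode}
\dot x=Ax+O(|x|^2).
\end{equation}
We have $r\asymp|\dot x|$, because $g$ extends to a Riemannian metric near $p$. As $A$ is invertible, it follows that $r\asymp|x|$.

(i) Both eigenvalues have real part $1/2$. By the real Jordan form, we can choose the chart so that $A-\frac12I$ is either skew-symmetric or of norm at most $1/20$. Then, for large $|t|$,
\[
\frac d{dt}\log|x|=\frac{\langle Ax,x\rangle}{|x|^2}+O(|x|)\ge\frac25 .
\]
Since $x\to0$, this forces $t\to-\infty$. Integrating gives $|x|=O(e^{2t/5})$.

(ii) Choose coordinates $x=(x_-,x_+)$ in which $A=\operatorname{diag}(\lambda_-,\lambda_+)$, and set $q=x_+^2/|x|^2\in[0,1]$. By \eqref{eq:ode},
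\[
\dot q=2(\lambda_+-\lambda_-)\,q(1-q)+O(|x|).
\]
Fix $c\in(0,1)$. For large $|t|$ we have $\dot q>0$ whenever $q=c$, so $q$ eventually stays on one side of $c$. Since $c$ is arbitrary, $q$ has a limit. Then $\dot q$ has a limit too, which is zero because $q$ is bounded. Hence $q\to0$ or $q\to1$, which is the claimed tangency.

Let $y$ be the coordinate for which $|y|/|x|\to1$, and let $\lambda$ be its eigenvalue. Up to a change of sign, $y>0$ for large $|t|$, and \eqref{eq:ode} gives
\begin{equation}\label{eq:y}
\dot y=\lambda y+O(y^2).
\end{equation}
As $\lambda\ne0$, we can use $y\in(0,y_0]$ as a parameter, and $dt/dy=1/(\lambda y)+O(1)$. Therefore $\lambda t=\log y+O(1)\to-\infty$, and $r\asymp y\asymp e^{\lambda t}$.
\end{proof}

\section{The Laplacian on a leaf}\label{sec:laplacian}

\subsection{Expression of $\Delta_\ell$ in the time of the flow}

Near $p$ we take $\XS=X/|X|_g$, so that $ds=r\,dt$ along $\gamma$.

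\begin{lemma}\label{lem:weight}
Along $\gamma$ one has $b=1/r$ and, up to a constant factor, $w=e^t$. The solutions of $\Delta_\ell f=0$ are the linear combinations of $1$ and
\[
h(t)=\int_0^te^{-\tau}r(\tau)\,d\tau .
\]
\end{lemma}

\begin{proof}
The form $\omega$ vanishes on $N$ and $\XS$. Hence, for $v\in TS$,
\[
\mu(\XS,v)=(\omega\wedge d\omega)(N,\XS,v)=d\omega(N,\XS)\,\omega(v)=\pm\alpha(v).
\]
Choose the sign of $N$ so that $\iota_{\XS}\mu=\alpha$. By Cartan's formula, $b\mu=d(\iota_{\XS}\mu)=d\alpha$. Contracting with $X=|X|_g\XS$ and using Lemma~\ref{lem:X}, we get $b\,|X|_g\,\alpha=\alpha$. Since $\alpha\ne0$ at the points of $\gamma$, it follows that $b=1/r$.

Thus $d\log w=b\,ds=dt$, and we may take $w=e^t$. Finally, $\Delta_\ell f=0$ means that $w\,\partial_sf$ is constant, and $w\,\partial_sh=1$.
\end{proof}

\subsection{Essential self-adjointness at $p$}

By Definition~\ref{def:sa} and Lemma~\ref{lem:weight}, the operator $-\Delta_\ell$ is essentially self-adjoint at $p$ if and only if at least one of the integrals
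\begin{equation}\label{eq:integrals}
I_0=\int_Je^tr\,dt,\qquad I_1=\int_Jh^2e^tr\,dt
\end{equation}
is infinite.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The type of $p$ is read off from \eqref{eq:eigen}. With $\lambda$ as in Lemma~\ref{lem:speed}(ii), there are three cases.
\begin{itemize}
\item Suppose that $\K\ge-3/4$, or that $\lambda\ge2/5$. Then $t\to-\infty$ and $r=O(e^{2t/5})$. Hence $h=O(e^{-3t/5})$ and $h^2e^tr=O(e^{t/5})$. Both integrals are finite.
\item Suppose that $0<\lambda<2/5$. Then $t\to-\infty$ and $I_0$ is finite. Moreover $|h|\asymp e^{(\lambda-1)t}$, so $h^2e^tr\asymp e^{(3\lambda-1)t}$. Thus $I_1=\infty$ exactly when $\lambda\le1/3$.
\item Suppose that $\lambda<0$. Then $t\to+\infty$ and $h$ is bounded, so $I_1$ is finite whenever $I_0$ is. Since $e^tr\asymp e^{(1+\lambda)t}$, we have $I_0=\infty$ exactly when $\lambda\ge-1$.
\end{itemize}
So essential self-adjointness at $p$ holds if and only if $\K<-3/4$ and $\lambda\in[-1,1/3]$. By \eqref{eq:eigen}, the eigenvalue $\lambda_+$ never lies in this interval, while $\lambda_-$ does exactly when $-3\le\K\le-7/9$. This proves the table.

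For the last assertion, assume that $I_0$ and $I_1$ are finite. Extend $h$ to all of $\ell$ by $w\,\partial_sh=1$. Let $\chi$ be a smooth real function on $\ell$, equal to $1$ near the end under consideration and to $0$ near the other end. The functions $\chi$ and $\chi h$ are in $L^2(\ell,\mu_\ell)$ and their Laplacians have compact support, so they belong to the domain of the adjoint $\Delta_\ell^*$. However,
\[
\int_\ell\big(\chi\,\Delta_\ell(\chi h)-\chi h\,\Delta_\ell\chi\big)\,d\mu_\ell
=\int_\ell\partial_s\big(\chi^2\,w\,\partial_sh\big)\,ds=\pm1 .
\]
Hence $\Delta_\ell^*$ is not symmetric, and $-\Delta_\ell$ is not essentially self-adjoint.
\end{proof}

\appendix
\section{Degenerate characteristic points}\label{sec:degenerate}

When $\K=-1$ the eigenvalues are $\lambda_-=0$ and $\lambda_+=1$. The conclusion is the same as in the two neighbouring rows of the table, whatever the order of degeneracy.

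\begin{proposition}
Let $\K=-1$ and let $\ell$ be a leaf with endpoint $p$. Then $-\Delta_\ell$ is essentially self-adjoint at $p$ if and only if $\ell$ is not tangent to $E_+$.
\end{proposition}

\begin{proof}
The invertibility of $A$ was not used to obtain the criterion \eqref{eq:integrals}, the estimate $r\asymp|\dot x|$, the tangency to an eigenspace, or \eqref{eq:y}.

If $\lambda=1$, then $|\dot y|\le|\dot x|=O(y)$, so $r\asymp y\asymp e^t$ as before, with $t\to-\infty$. Both integrals are finite by the first case in the proof of Theorem~\ref{thm:main}.

If $\lambda=0$, then $1/y$ has bounded derivative by \eqref{eq:y}. Hence, for some $c>0$, we have $|x(t)|\ge c/|t|$ for large $|t|$. Suppose that $I_0$ and $I_1$ are finite, and let $\sigma_n$ be the length of the arc $n\le|t|\le n+1$ of $\gamma$.
\begin{itemize}
\item If $J=[0,+\infty)$, then $e^n\sigma_n\le I_0$.
\item If $J=(-\infty,0]$, then on this arc $e^t\ge e^{-n-1}$ and $|h|\ge e^n\sigma$, where $\sigma\in[0,\sigma_n]$ is the length measured from $\gamma(-n)$. Hence $e^{n-1}\sigma_n^3/3\le I_1$.
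\end{itemize}
In both cases $\sigma_n=O(e^{-n/3})$. Summing these lengths gives $|x(t)|=O(e^{-|t|/3})$, a contradiction.
\end{proof}

\end{document}
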